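\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mlemma}[theorem]{Merging Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\dhf}{\operatorname{d_H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\St}{\operatorname{St}}

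\title{\large\bf POLYNOMIAL BOUNDS IN THE SHARP FINITENESS PRINCIPLE FOR LIPSCHITZ SELECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ assign to each point of a metric space a compact convex set of dimension at most $m$ in a Banach space. Fefferman and Shvartsman showed that if $F$ has a $1$-Lipschitz selection on every set of at most $2^{m+1}$ points, then it has a $\gamma(m)$-Lipschitz selection on the whole space. We prove that $\gamma(m)$ can be taken polynomial in $m$, in every Banach space and with the optimal number of points. In Hilbert space the bound is $Cm^{11/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

We prove that the loss in the finiteness principle for Lipschitz selections of Fefferman and Shvartsman \cite{FS} is at most polynomial in the dimension.

Consider first the Euclidean case. A {\it selection} of a set-valued mapping $F$ is a map $f$ with $f(x)\in F(x)$ for every $x$.

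\begin{theorem}\label{T-RM}
Let $F$ assign a nonempty compact convex subset of $\R^m$ to each point of a metric space $\Mc$. If $F$ has a $\lambda$-Lipschitz selection on every subset of $\Mc$ with at most $2^m$ points, then it has a $Cm^{11/2}\lambda$-Lipschitz selection on $\Mc$.
\end{theorem}

Throughout the paper, $C$ denotes absolute constants.

For the general statement, let $Y$ be a real Banach space with closed unit ball $B$. Let $\Kc_m(Y)$ be the family of its nonempty compact convex subsets of affine dimension at most $m$, with the Hausdorff distance $\dhf$. Let $(\Mc,\rho)$ be a pseudometric space; distinct points may be at distance $0$ or $+\infty$. Put
\[
\ell=\min\{m+1,\dim Y\},\qquad N(m,Y)=2^{\ell}.
\]

\begin{theorem}\label{T-MAIN}
Let $m\ge1$, $\lambda>0$ and $F:\Mc\to\Kc_m(Y)$. Suppose that $F$ has a $\lambda$-Lipschitz selection on every subset of $\Mc$ with at most $N(m,Y)$ points. Then $F$ has a $\gamma\lambda$-Lipschitz selection on $\Mc$, where
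\[
\gamma\le C\,m^{C}.
\]
One can take $\gamma\le Cm^{11/2}$ if $Y$ is a Hilbert space, and $\gamma\le Cm^6$ if $\dim Y\le m$.
\end{theorem}

The number $N(m,Y)$ cannot be lowered, whatever $\gamma$ is allowed \cite[Theorem 1.4]{S02}. The closest earlier results are the following.

\begin{itemize}
\item Theorem \ref{T-MAIN} with an unspecified $\gamma=\gamma(m)$ is the main theorem of \cite{FS}. Its proof uses an induction on the dimension in which the constants are enlarged at every step, a theorem of \cite{S02} applied to spaces of $(m+2)^{3m+3}$ points, and the selector of \cite{S04}. We know of no earlier subexponential bound for $\gamma$, even for $Y=\R^m$.
\item Shvartsman obtained explicit constants for $m=1$ and for $\dim Y=2$ \cite{S22,S25}.
\item Kovalev \cite{K} recently found sharp constants for extending Lipschitz maps with values in hyperspaces of convex sets, in part by the tree construction of \cite{FS}. The maps produced there are set-valued.
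\end{itemize}

Finiteness principles originate in Whitney's extension problem, where the size of the constants is also of interest. Carruth, Frei-Pearson, Israel and Klartag \cite{CFIK} conjectured that in that problem $2^D$ points suffice with loss $\exp(\operatorname{poly}(D))$, where $D$ is the dimension of the jet space.

As in \cite{FS}, we first shrink $F$ to a Lipschitz set-valued mapping and then pick a point in each set. A {\it $\lambda$-core} of $F$ is a $\lambda$-Lipschitz map $G:\Mc\to(\Kc_m(Y),\dhf)$ with $G(x)\subset F(x)$ for all $x$.

\begin{theorem}\label{T-CORE}
Under the hypothesis of Theorem \ref{T-MAIN}, $F$ has a $Cm^5\lambda$-core.
\end{theorem}

\begin{theorem}\label{T-SEL}
For every Banach space $Y$ and every $m\ge1$ there is a $Cm^C$-Lipschitz map $\sigma:\Kc_m(Y)\to Y$ with $\sigma(K)\in K$ for all $K$.
\end{theorem}

With a constant depending on $m$ in an unspecified way, Theorem \ref{T-SEL} is due to Shvartsman \cite{S04}. Both of our proofs rest on a criterion for the existence of a core.

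\begin{definition}
Mappings $F_0,\dots,F_L:\Mc\to\Kc_m(Y)$ form a {\it $\lambda$-chain of length $L$} if
\[
F_{i+1}(x)\subset F_i(y)+\lambda\rho(x,y)B\qquad\text{whenever }0\le i<L,\ \rho(x,y)<\infty .
\]
In particular, $F_{i+1}(x)\subset F_i(x)$.
\end{definition}

\begin{theorem}\label{T-CHAIN}
If $F_0,\dots,F_{3m+3}$ is a $\lambda$-chain in $\Kc_m(Y)$, then $F_0$ has a $6000\,m^3\lambda$-core.
\end{theorem}

Let us describe the proofs and their sources. Section 2 recalls the passage from trees to cores, which we take from \cite[Section 5]{FS}.

In Section 3 we pass from $N(m,Y)$ points to a chain, with loss $Cm^2$. The use of Helly's theorem at a vertex of a tree to reach the number $2^\ell$ comes from \cite{S02}. The new ingredient is a Merging Lemma in which errors add. We combine it with random hierarchical partitions in the spirit of \cite{KPR,B}, and average as in \cite{LN}.

Section 4 proves Theorem \ref{T-CHAIN}. It follows the downward induction of \cite{FIL,FS}, including the operations of transporting a basis and adding a vector. We choose a fresh Auerbach basis at each step, and each step then adds $Cm^2$ to the Lipschitz constant.

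Sections 5 and 6 prove Theorem \ref{T-SEL}. They are not needed when $Y$ is a Hilbert space or $\dim Y\le m$. We would like to take the Steiner point of $K$ in a Euclidean structure that depends on $K$ in a Lipschitz way, but choosing that structure is itself a selection problem. In Section 5 a Markov chain solves it up to a small relative error. In Section 6 we use this to turn any $\Lambda$-Lipschitz choice into a $(\Lambda/2+Cm^C)$-Lipschitz choice. Section 7 contains further results and comments.

\section{Trees, chains and cores}

\subsection{Classical tools.}

We write $B(\xi,r)=\xi+rB$ and $h_K(\phi)=\max_K\phi$ for $\phi\in Y^*$. Thus $\dhf(K,K')=\sup_{\|\phi\|\le1}|h_K(\phi)-h_{K'}(\phi)|$. We use the following facts.

\begin{itemize}
\item (Helly) Finitely many convex subsets of an affine space of dimension at most $n$ have a common point if every $n+1$ or fewer of them do.
\item (Auerbach, Hahn--Banach) A finite-dimensional subspace of $Y$ has a basis of unit vectors $u_i$ with biorthogonal functionals $\phi_i\in Y^*$ of norm one.
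\item (John) If $S=-S\in\Kc_n(Y)$, there is an ellipsoid $E$ with $E\subset S\subset\sqrt n\,E$. Hence a normed space of dimension at most $n$ has a Euclidean norm with $\|v\|\le|v|\le\sqrt n\,\|v\|$.
\item (Steiner) Let $g$ be a standard Gaussian vector in $\R^n$. For compact convex $K\subset\R^n$ the point $\St(K)=\E[h_K(g)g]=\E[\nabla h_K(g)]$ lies in $K$. It commutes with translations and does not depend on the ambient Euclidean space. By the Cauchy--Schwarz inequality, $\St$ is $\sqrt n$-Lipschitz.
\end{itemize}

\subsection{Placed trees.}

A {\it tree} is a finite rooted tree with positive edge lengths. We identify it with its vertex set $X$, equipped with the path metric $d$. Its {\it depth} is the largest number of edges on a path from the root. A Lipschitz bound on a tree need only be checked on edges. A {\it placed tree} is a tree together with a $1$-Lipschitz map $\psi:X\to\Mc$.

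\begin{lemma}\label{L-TREE}
Let $F:\Mc\to\Kc_m(Y)$ and $L\in\mathbb N\cup\{\infty\}$. Suppose $F\circ\psi$ has a $\lambda$-Lipschitz selection for every placed tree of depth at most $L$. If $L<\infty$, there is a $\lambda$-chain $F=F_0,\dots,F_L$. If $L=\infty$, then $F$ has a $\lambda$-core.
\end{lemma}

\begin{proof}
For a placed tree $T$ of depth at most $L$ with root placed at $x$, let $O(T)\subset F(x)$ be the set of root values of all such selections. It is nonempty, compact and convex. Gluing $T_1$ and $T_2$ at their roots gives a tree $T$ with $O(T)=O(T_1)\cap O(T_2)$. So for $i\le L$ the intersection $F_i(x)$ of the sets $O(T)$, over trees of depth at most $i$ with root at $x$, is nonempty.

Let $\xi\in F_{i+1}(x)$ and $r>\rho(x,y)$. Given $T$ of depth at most $i$ with root at $y$, attach a new root, placed at $x$, by an edge of length $r$. This shows that $O(T)$ meets $B(\xi,\lambda r)$. By gluing and compactness, $F_i(y)$ meets $B(\xi,\lambda\rho(x,y))$. For $i=\infty$ the same argument shows that $F_\infty$ is a core.
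\end{proof}

\section{From $N(m,Y)$ points to a chain}

In this section $(X,d)$ is a finite metric space, and $F:X\to\Kc_m(Y)$ has a $1$-Lipschitz selection on every set of at most $2^\ell$ points.

\subsection{The Merging Lemma.}

Families of sets below are indexed, and the intersection of the empty family is $Y$.

\begin{definition}
A finite family $\Cc$ of convex subsets of $Y$ is {\it compatible} with $Q\subset X$ if

(i) $\bigcap\Cc\ne\emptyset$;

(ii) for every subfamily $\Ic$ and every nonempty $S\subset Q$ with $\#S\le2^{\ell-\#\Ic}$, some $1$-Lipschitz selection of $F|_S$ takes all its values in $\bigcap\Ic$.

A convex set $\Sc$ of selections of $F|_Q$ is {\it $W$-sufficient at $q\in Q$} if for every $\Cc$ compatible with $Q$ there is $f\in\Sc$ with $f(q)\in K+WB$ for all $K\in\Cc$.
\end{definition}

Compatibility is preserved when we shrink $Q$, pass to a subfamily, or enlarge the members. The empty family is compatible with every $Q$, so sufficient sets are nonempty.

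\begin{lemma}\label{L-POINT}
For $Q=\{q\}$, the set of all selections is $0$-sufficient at $q$.
\end{lemma}

\begin{proof}
By (ii), any $\ell$ or fewer members of $\Cc$ have a common point in $F(q)$. If $\ell=m+1$, apply Helly's theorem in the affine hull of $F(q)$. If $\ell=\dim Y$, apply it in $Y$ to $\Cc\cup\{F(q)\}$, using (i) as well.
\end{proof}

\begin{mlemma}\label{L-MERGE}
Let $Q$ be the disjoint union of $Q'$ and $Q''$, with $\diam Q\le D$. Let $\Sc'$ be $W'$-sufficient at $q'\in Q'$, and let $\Sc''$ be $W''$-sufficient at $q''\in Q''$. Put $W=W'+2W''+2D$. Then
\[
\{f:\ f|_{Q'}\in\Sc',\ f|_{Q''}\in\Sc'',\ \|f(q')-f(q'')\|\le W\}
\]
is $W$-sufficient at $q'$.
\end{mlemma}

\begin{proof}
Let $\Cc$ be compatible with $Q$. Put $\Gamma=\{f(q''):f\in\Sc''\}$ and $a=2W''+2D$. It is enough to show that the sets $K+aB$ $(K\in\Cc)$ and $\Gamma+aB$ form a family compatible with $Q'$, since the sufficiency of $\Sc'$ then gives the result.

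Condition (i) follows from the sufficiency of $\Sc''$ applied to $\Cc$. Condition (ii) is clear for subfamilies that omit $\Gamma+aB$. So let $\Ic\subset\Cc$ and $\emptyset\ne S'\subset Q'$, with $\#S'\le2^{\ell-\#\Ic-1}$. Fix $s\in S'$ and define the convex set
\[
\Delta=\{g(s):\ g\text{ is a $1$-Lipschitz selection of }F|_{S'}\}+DB .
\]
We claim that $\Ic\cup\{\Delta\}$ is compatible with $Q''$. Condition (i) for it follows from condition (ii) for $\Ic$ and $S'$. If $\mathcal J\subset\Ic$, $S''\subset Q''$ and $\#S''\le2^{\ell-\#\mathcal J-1}$, then $\#(S'\cup S'')\le2^{\ell-\#\mathcal J}$. Hence some $1$-Lipschitz selection on $S'\cup S''$ has values in $\bigcap\mathcal J$, and its values also lie in $\Delta$. This proves the claim.

The sufficiency of $\Sc''$ now gives a point $\xi\in\Gamma$ lying in $\Delta+W''B$ and in each $K+W''B$, $K\in\Ic$. Thus some $1$-Lipschitz selection on $S'$ has all its values within $W''+2D$ of $\xi$. These values lie in $\Gamma+aB$ and in each $K+aB$, $K\in\Ic$.
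\end{proof}

\subsection{Hierarchical partitions.}

Put $k=10m$ and $D_i=4k^i$ for $i\in\mathbb Z$.

\begin{lemma}\label{L-HIER}
Let $\Pc_i$ be partitions of $X$ into cells of diameter at most $D_i$, such that $\Pc_{i-1}$ refines $\Pc_i$ and $\Pc_i=\{X\}$ for large $i$. Then $F$ has a selection $f$ with $\|f(x)-f(y)\|\le18mD_i$ whenever $x,y$ lie in one cell of $\Pc_i$.
\end{lemma}

\begin{proof}
Let $W_i=8mD_i$. For each $Q\in\Pc_i$ we define a base point $q\in Q$ and a set $\Sc_i(Q)$ that is $W_i$-sufficient at $q$. We start at a level where all cells are singletons, using Lemma \ref{L-POINT}.

Let $Q\in\Pc_i$ consist of the cells $Q_1,Q_2,\dots$ of $\Pc_{i-1}$, with base points $q_1,q_2,\dots$. Put $q=q_1$ and
\[
\Sc_i(Q)=\{f:\ f|_{Q_a}\in\Sc_{i-1}(Q_a)\text{ and }\|f(q_a)-f(q)\|\le W_i\text{ for all }a\}.
\]
Let $\Gamma_a=\{f(q_a):f\in\Sc_{i-1}(Q_a)\}$, and let $\Cc$ be compatible with $Q$. We need a common point of the convex sets
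\[
\Gamma_1\cap(\Gamma_a+W_iB),\qquad \Gamma_1\cap(K+W_iB)\quad(K\in\Cc).
\]
They lie in $F(q)$, so by Helly's theorem we may assume that at most $m+1$ indices $a\neq 1$ occur. Merge these cells into $Q_1$ one at a time by Lemma \ref{L-MERGE}. The resulting constant is at most
\[
W_{i-1}+2(m+1)(W_{i-1}+D_i)\le5mW_{i-1}+4mD_i=W_i ,
\]
so the common point exists.

Finally, take $f\in\Sc_i(X)$ for a large $i$. Its oscillation on a cell of any $\Pc_j$ is at most $2\sum_{s\le j}W_s\le18mD_j$.
\end{proof}

\begin{proposition}\label{P-SHALLOW}
If $X$ is a tree of depth at most $3m+3$, then $F$ has a $2160\,m^2$-Lipschitz selection.
\end{proposition}

\begin{proof}
Let $h_i(x)$ be the total length of those edges between the root and $x$ whose length is at least $k^{i-1}$. Let $u$ be uniform in $[0,1)$. Call an edge {\it $i$-cut} if $\lfloor u+h_i/k^i\rfloor$ takes different values at its ends. For an edge of length $l$ this has probability $\min\{1,l/k^i\}$ if $k^{i-1}\le l$, and probability $0$ otherwise.

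Let $\Pc_i$ consist of the components left after deleting all edges that are $j$-cut for some $j\ge i$. Each point of a cell is within $k^i+(3m+3)k^{i-1}\le2k^i$ of the vertex of that cell nearest the root. So Lemma \ref{L-HIER} gives a selection $f_u$, which we choose to depend only on the partitions.

For an edge $[xy]$ of length $l$, let $i$ be the largest index for which it is $i$-cut. Then $\|f_u(x)-f_u(y)\|\le72mk\cdot k^i$. Exactly one power of $k$ lies in $(l,kl]$, so
\[
\E\,k^i\le l+\sum_{k^j\le l}k^j\le3l .
\]
By convexity $\E f_u$ is a selection, and it is $216mk$-Lipschitz.
\end{proof}

\section{The Main Lemma}

\subsection{Statement of the Main Lemma.}

A {\it $j$-ball} with center $p$ and radius $R>0$ is a set $p+R(B\cap V)$, where $V$ is a $j$-dimensional subspace of $Y$.

\begin{mainlemma}\label{ML}
Let $0\le j\le m$ and $k=3(m-j+1)$. Let $F_0,\dots,F_k:X\to\Kc_m(Y)$ be a $1$-chain on a tree $X$. Suppose that $F_k(x_0)$ contains a $j$-ball with center $p$ and radius $R$, and that $d(x,x_0)\le R/(8m)$ for all $x\in X$. Then $F_0$ has a $3000\,m^2(m-j+1)$-Lipschitz selection with values in $B(p,2R)$.
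\end{mainlemma}

We argue by downward induction on $j$. The argument below also covers the base case $j=m$.

\subsection{Slices.}

Take an Auerbach basis $u_1,\dots,u_j$ of the subspace defining the $j$-ball, with functionals $\phi_i$. Put $\Phi=(\phi_1,\dots,\phi_j)$, so that $|\Phi v|_\infty\le\|v\|$. Let
\[
a=\frac R{2m},\qquad A(t)=p+a\sum_{i=1}^j(1+t_i)u_i,\qquad\xi_0=A(0).
\]
The map $A$ sends the cube $[-1,1]^j$ into the simplex with vertices $p$ and $p+Ru_i$. Given $x\in X$, move each vertex by at most $R/(8m)=a/4$ into $F_{k-1}(x)$. We obtain an affine map $A_x$ such that, on the cube,
\[
A_x(t)\in F_{k-1}(x),\qquad\|A_x(t)-A(t)\|\le a/4,\qquad\|A_x(t)-\xi_0\|\le\tfrac58R .
\]
Its linear part $L_x$ therefore satisfies
\begin{equation}\label{E-LIN}
|\Phi L_xt|_\infty\ge\tfrac34a|t|_\infty,\qquad\|L_xt\|\le\tfrac54ma|t|_\infty .
\end{equation}
Consequently, if $|w|_\infty\le a/2$, the equation $\Phi(A_x(t)-\xi_0)=w$ has a solution in the cube. For $w=0$ the solution $t_x$ has $|t_x|_\infty\le1/3$. Put $\eta_x=A_x(t_x)$ and
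\[
E_i(x)=F_i(x)\cap(\xi_0+\ker\Phi)\cap B(\xi_0,R),\qquad0\le i\le k-1 .
\]
All these sets contain $\eta_x$.

\begin{lemma}\label{L-SLICE}
$E_0,\dots,E_{k-1}$ is a $9m$-chain.
\end{lemma}

\begin{proof}
Let $\xi\in E_{i+1}(x)$ and $\delta=d(x,y)>0$. Choose $\zeta\in F_i(y)$ within $\delta$ of $\xi$. Then $w=\Phi(\zeta-\xi_0)$ has $|w|_\infty\le\delta$. Choose $t$ in the cube with $\Phi(A_y(t)-\xi_0)=-aw/(2\delta)$, and put
\[
\xi'=(1-\tau)\zeta+\tau A_y(t),\qquad\tau=\frac{2\delta}{a+2\delta}.
\]
Since $(1-\tau)\delta=\tau a/2\le\tau R/4$, we have $\Phi(\xi'-\xi_0)=0$ and
$\|\xi'-\xi_0\|\le(1-\tau)(R+\delta)+\frac58\tau R\le R$.
So $\xi'\in E_i(y)$, and $\|\xi'-\xi\|\le\delta+2R\tau\le9m\delta$.
\end{proof}

\subsection{The lengthscale and local selections.}

Define
\[
D(z)=\max_{y\in X}\,[\diam E_{k-2}(y)-18m\,d(y,z)],\qquad r(z)=\frac{D(z)}{256m^2}.
\]
The function $D$ is $18m$-Lipschitz, so $r$ is $1$-Lipschitz. By Lemma \ref{L-SLICE},
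\begin{gather}
\diam E_{k-2}(z)\le D(z)\le\diam E_{k-3}(z)\le2R,\label{E-D}\\
\|\eta_x-\eta_y\|\le9m\,d(x,y)+D(y).\label{E-ETA}
\end{gather}

\begin{lemma}\label{L-LOCAL}
On the subtree $X_z=\{x:d(x,z)\le r(z)\}$ there is a $3000\,m^2(m-j)$-Lipschitz selection $f_z$ of $F_0$ with values in $B(\eta_z,\frac5{16}D(z))$.
\end{lemma}

\begin{proof}
If $D(z)=0$, put $f_z(z)=\eta_z$. Otherwise \eqref{E-D} gives $\zeta\in E_{k-3}(z)$ such that $v=\zeta-\eta_z$ has norm $D(z)/2$. Since $\Phi v=0$, \eqref{E-LIN} shows that $V=L_z\R^j+\R v$ has dimension $j+1$. Let
\[
p'=\eta_z+v/2,\qquad R'=D(z)/(32m)\le a/8 .
\]
Suppose $u=L_zt+sv$ has norm at most $R'$. By \eqref{E-LIN}, $|t|_\infty\le4R'/(3a)\le1/6$ and $\|sv\|\le(1+\frac53m)R'$, whence $|s|\le1/4$. Therefore
\[
p'+u=(\tfrac12+s)\,\zeta+(\tfrac12-s)\,A_z\Big(t_z+\frac{t}{1/2-s}\Big)\in F_{k-3}(z),
\]
because the argument of $A_z$ lies in the cube. So $F_{k-3}(z)$ contains a $(j+1)$-ball with center $p'$ and radius $R'$.

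For $j=m$ this is impossible, so only the case $D(z)=0$ occurs. For $j<m$, note that $r(z)=R'/(8m)$ and apply the induction hypothesis on $X_z$. The resulting selection stays within $2R'+D(z)/4\le\frac5{16}D(z)$ of $\eta_z$.
\end{proof}

\subsection{Proof of the Main Lemma: the final step.}

Give the edge from a vertex $x$ to its child $y$ the weight $w=\min\{1,2d(x,y)/r(y)\}$, with $w=1$ if $r(y)=0$. Let $h(x)$ be the total weight between the root and $x$. For $u$ uniform in $[0,1)$, cut the edges along which $\lfloor u+h\rfloor$ changes. Each edge is cut with probability equal to its weight.

Let $c=c(x)$ be the vertex nearest the root in the component of $x$, and let $M$ be the maximum of $r$ on the path from $c$ to $x$. This path has total weight less than $1$, so $d(c,x)\le M/2$. Hence $r\ge M/2$ on the path, and
\[
d(c,x)\le\min\{r(c),r(x)\},\qquad D(c)\le2D(x).
\]
Thus $g_u(x)=f_{c(x)}(x)$ is a well-defined selection of $F_0$. By Lemma \ref{L-LOCAL} and \eqref{E-ETA},
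\[
\|g_u(x)-\eta_x\|\le\tfrac58D(x)+9m\,r(x)+D(x)\le2D(x).
\]
Also $\|g_u(x)-p\|\le\frac5{16}D(c)+\|\eta_c-\xi_0\|+\|\xi_0-p\|\le(\frac58+\frac58+\frac12)R\le2R$.

Consider the edge from $x$ to its child $y$, of length $\delta$. If it is not cut, then $c(x)=c(y)$, and $\|g_u(x)-g_u(y)\|\le3000\,m^2(m-j)\delta$. If it is cut, then
\[
\|g_u(x)-g_u(y)\|\le2D(x)+3D(y)+9m\delta\le5D(y)+45m\delta .
\]
Since $wD(y)\le512m^2\delta$, this event contributes at most $3000\,m^2\delta$ to the expectation. So $\E g_u$ is the required selection. \qed

\begin{proof}[Proof of Theorem \ref{T-CHAIN}]
After rescaling $\rho$, assume $\lambda=1$. Pull the chain back to a placed tree and apply the Main Lemma with $j=0$ and $R$ large. We get a selection with constant $3000\,m^2(m+1)\le6000\,m^3$. Now use Lemma \ref{L-TREE} with $L=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-CORE}]
Again assume $\lambda=1$. The hypothesis passes to $F\circ\psi$ on every placed tree. By Proposition \ref{P-SHALLOW} and Lemma \ref{L-TREE}, $F$ is the first member of a $2160\,m^2$-chain of length $3m+3$. Apply Theorem \ref{T-CHAIN}.
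\end{proof}

\section{Approximate selectors and ellipsoids}

In Sections 5 and 6 the dimension is denoted by $n$. We write $P$ for constants bounded by $Cn^C$, and $P_\ve$ for constants bounded by $C(n/\ve)^C$. They may change from line to line. Neither depends on $Y$, and {\it $P$ never depends on $\ve$}. Applying a result in dimension $Cn^2$ preserves these conventions. Let $\Sc_n(Y)=\{S\in\Kc_n(Y):S=-S\}$.

\subsection{A H\"older selector.}

\begin{lemma}\label{L-HOLDER}
To each $K\in\Kc_n(Y)$ with $\diam K\le1$ one can assign $c(K)\in K$ so that
\[
\|c(K)-c(K')\|\le4n\,\delta^{1/6}+\delta,\qquad\delta=\dhf(K,K').
\]
\end{lemma}

\begin{proof}
Let $Q$ range over the quadratic forms on $Y$ with $0\le Q(v)\le\|v\|^2$. Put
\[
\beta_K(Q)=\max_{v\in K-K}\big(n^{-2}\|v\|^2-Q(v)\big)\ge0 .
\]
This vanishes for $Q=\frac1n\sum\phi_i^2$, where the $\phi_i$ are Auerbach functionals for the span of $K-K$. For $t\ge1$ and $\xi\in K$, define
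\[
\Psi_{K,t}(\xi)=\sup_{Q,\ p\in K}\,[Q(\xi-p)-t\beta_K(Q)]\in[0,1],\qquad
\Psi_K=\sum_{i\ge1}4^{-i}\Psi_{K,2^i}.
\]
These functions are convex and continuous. The forms $Q$ are $2$-Lipschitz on $B$, so $|\beta_K-\beta_{K'}|\le8\delta$. Hence
\begin{equation}\label{E-PSI}
|\Psi_K(\xi)-\Psi_{K'}(\xi')|\le12\delta\qquad\text{if }\xi\in K,\ \xi'\in K',\ \|\xi-\xi'\|\le\delta .
\end{equation}

Only forms with $\beta_K(Q)\le1/t$ matter in the supremum. For $\xi\ne\eta$ in $K$ and $s=\|\xi-\eta\|/n$, the parallelogram law therefore gives
\[
\Psi_{K,t}\Big(\frac{\xi+\eta}2\Big)\le\frac{\Psi_{K,t}(\xi)+\Psi_{K,t}(\eta)}2-\frac{s^2-1/t}4 .
\]
Taking $t=2^i\in[2s^{-2},4s^{-2})$, we see that $\Psi_K$ satisfies the midpoint inequality with gain $s^6/128$. So it has a unique minimizer $c(K)$, and
\[
\Psi_K(\eta)-\Psi_K(c(K))\ge\tfrac1{64}\big(\|\eta-c(K)\|/n\big)^6 .
\]
Choose $\eta\in K$ within $\delta$ of $c(K')$. Two applications of \eqref{E-PSI} bound the left side by $24\delta$, and the lemma follows.
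\end{proof}

\subsection{Ellipsoids.}

All ellipsoids are centered at $0$ and may be degenerate. We identify an ellipsoid $E$ with the quadratic form $\Sigma=h_E^2$ on $Y^*$. If $\dim E\le n$, a {\it frame} of $E$ is a linear map $U:\R^{2n}\to Y$ taking the Euclidean unit ball onto $E$. Then $\Sigma(\phi)=|U^*\phi|^2$. Two frames of $E$ differ by an orthogonal map of $\R^{2n}$.

We need two elementary estimates for square roots; compare \cite{AY}.

\begin{lemma}\label{L-SQRT}
Let $A,A'$ be positive semidefinite $\nu\times\nu$ matrices.

(a) If $\big||At|-|A't|\big|\le\delta|t|$ for all $t$, then $A-A'$ has Hilbert--Schmidt norm at most $4\nu\delta$.

(b) If $\big||At|^2-|A't|^2\big|\le\ve|A't|^2$ for all $t$, with $\ve\le\frac12$, then $|(A-A')t|\le2\nu\ve|A't|$.
\end{lemma}

\begin{proof}
Take orthonormal eigenbases with $Ae_i=a_ie_i$ and $A'f_j=b_jf_j$. Let $H$ be the bilinear form of $A^2-A'^2$. Then
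\[
x_{ij}:=\langle e_i,(A-A')f_j\rangle=(a_i-b_j)\langle e_i,f_j\rangle,\qquad H(e_i,f_j)=(a_i+b_j)x_{ij}.
\]
In case (a), polarization at $e_i\pm f_j$ gives $|H(e_i,f_j)|\le2\delta(a_i+b_j+\delta)$. So $|x_{ij}|\le4\delta$ if $a_i+b_j>\delta$, and $|x_{ij}|\le\delta$ otherwise. In case (b), $|H(e_i,f_j)|\le\ve|A'e_i||A'f_j|\le2\ve a_ib_j$, so $|x_{ij}|\le2\ve b_j$. Both assertions follow.
\end{proof}

Apply (a) in a John Euclidean structure on the span of $E\cup E'$. This shows that any two ellipsoids of dimension at most $n$ have frames with
\begin{equation}\label{E-FRAME}
\|U-U'\|\le P\dhf(E,E').
\end{equation}

Call $\Sigma$ {\it $\kappa$-adapted} to $S\in\Sc_n(Y)$ if $\kappa^{-1}h_S^2\le\Sigma\le\kappa h_S^2$. Such a form depends only on the restriction of $\phi$ to $V=\operatorname{span}S$. The map $\Sigma\mapsto\Sigma/h_S$, with $0/0=0$, embeds the quadratic forms on $V^*$ linearly into the Banach space
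\[
Z=\ell_\infty(B_{Y^*}).
\]
Its image has dimension at most $n^2$. The functions $a^2/h$ and $\sqrt{ah}$ are $P$-Lipschitz on any cone $\{P^{-1}h\le a\le Ph\}$. So for ellipsoids $E,E'$ whose forms $\Sigma,\Sigma'$ are $P$-adapted to $S,S'$,
\begin{equation}\label{E-CONV}
\begin{aligned}
\|\Sigma/h_S-\Sigma'/h_{S'}\|_Z&\le P\,[\dhf(E,E')+\dhf(S,S')],\\
\dhf(E,E')&\le P\,[\|\Sigma/h_S-\Sigma'/h_{S'}\|_Z+\dhf(S,S')].
\end{aligned}
\end{equation}
Thus choosing ellipsoids is a Lipschitz selection problem in $Z$. We show that it has a core.

\begin{lemma}\label{L-ECORE}
For $S\in\Sc_n(Y)$ there are nonempty compact convex sets $\Ec(S)$ of forms $P$-adapted to $S$, such that $S\mapsto\Ec(S)/h_S\in\Kc_{n^2}(Z)$ is $P$-Lipschitz.
\end{lemma}

\begin{proof}
Let $\Nc(S)$ be the convex hull of the forms $\phi\mapsto\phi(v)^2$, $v\in S$. An Auerbach basis for the norm with unit ball $S$ gives $\Gamma_S\in\Nc(S)$ with $h_S^2\le n^2\Gamma_S$. Hence for $D\ge n$ the compact convex set
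\[
\Fc_D(S)=\{\Sigma:\ D^{-2}h_S^2\le\Sigma\le\Gamma\text{ for some }\Gamma\in D\Nc(S)\}
\]
is nonempty. Its members are $D^2$-adapted to $S$.

{\sc Claim.} Let $\Sigma\in\Fc_D(S)$ and $\delta=\dhf(S,S')$. Then some $\Sigma'\in\Fc_{D+n+1}(S')$ satisfies $|\sqrt\Sigma-\sqrt{\Sigma'}|\le C\sqrt nD^3\delta$ on $B_{Y^*}$.

Write $\Gamma(\phi)=\sum t_i\phi(v_i)^2$ with $v_i\in S$, $t_i\ge0$ and $\sum t_i\le D$. Put $T\phi=(\sqrt{t_i}\,\phi(v_i))_i$. Since $\Sigma\le\Gamma$, we have $\Sigma(\phi)=|MT\phi|^2$ for a Euclidean contraction $M$. Define $T'$ by moving each $v_i$ by at most $\delta$ into $S'$, and let
\[
\Sigma_1(\phi)=|MT'\phi|^2,\qquad\Gamma'(\phi)=|T'\phi|^2+\Gamma_{S'}(\phi).
\]
Then $\Sigma_1\le\Gamma'\in(D+1)\Nc(S')$, and $|\sqrt\Sigma-\sqrt{\Sigma_1}|\le\sqrt D\,\delta$ on $B_{Y^*}$.

We now work on the dual of $\operatorname{span}S'$, with a John norm $|\cdot|$. By the Hahn--Banach theorem,
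\[
h_{S'}(\phi)\le D\sqrt{\Sigma_1(\phi)}+\tau|\phi|,\qquad\tau=2D^{3/2}\delta .
\]
Let $W$ be spanned by the eigenvectors of $\Sigma_1$ with eigenvalues at least $\tau^2$. Then
\[
h_{S'}\le(D+1)\sqrt{\Sigma_1}\ \text{ on }W,\qquad h_{S'}\le(D+1)\tau|\cdot|\ \text{ on }W^\perp .
\]
Let $\Pi$ be the projection onto $W$ that is orthogonal for the positive definite form $\Gamma'$. Set
\[
\Sigma'(\phi)=\Sigma_1(\Pi\phi)+\Gamma'(\phi-\Pi\phi).
\]
Then $\Sigma'\le\Gamma'$ and
$h_{S'}(\phi)\le h_{S'}(\Pi\phi)+h_{S'}(\phi-\Pi\phi)\le(D+1+n)\sqrt{\Sigma'(\phi)}$.
So $\Sigma'\in\Fc_{D+n+1}(S')$. The seminorms $\sqrt{\Sigma'}$ and $\sqrt{\Sigma_1}$ agree on $W$. On $W^\perp$ both are at most $\sqrt{D+1}\,h_{S'}\le(D+1)^{3/2}\tau|\cdot|$. The triangle inequality now proves the Claim.

Let $L=3n^2+3$ and $D_i=n+(L-i)(n+1)$. By the Claim and \eqref{E-CONV}, the mappings $S\mapsto\Fc_{D_i}(S)/h_S$, $0\le i\le L$, form a $P$-chain on $\Sc_n(Y)$. Apply Theorem \ref{T-CHAIN}.
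\end{proof}

If $T\in\Sc_n(Y)$ and $T\subset B$, then $\Ec(T)/h_T$ has diameter at most $P$. Apply Lemma \ref{L-HOLDER} to a fixed multiple of this set, use \eqref{E-CONV}, and shrink the resulting ellipsoid by a fixed factor. We obtain ellipsoids $E(T)$ with
\begin{equation}\label{E-HELL}
E(T)\subset T\subset P\,E(T),\qquad\dhf(E(T),E(T'))\le P\dhf(T,T')^{1/6}.
\end{equation}

\subsection{A selector with small relative error.}

The next lemma is well known; see \cite{PR} and \cite[Section 2]{S22}.

\begin{lemma}\label{L-BALL}
Let $K,K'\in\Kc_n(Y)$, $\dist(\xi,K)\le r$ and $\dist(\xi',K')\le r$. Then
\[
\dhf\big(K\cap B(\xi,2r),K'\cap B(\xi',2r)\big)\le4e,\qquad e=\dhf(K,K')+\|\xi-\xi'\|.
\]
\end{lemma}

\begin{proof}
A point of the first set is within $e$ of some $p\in K'\cap B(\xi',2r+e)$. Move $p$ the fraction $e/(r+e)$ of the way toward a point of $K'\cap B(\xi',r)$. It travels at most $3e$ and ends in the second set.
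\end{proof}

\begin{proposition}\label{P-APPROX}
For $0<\ve<1$ there is a map $s:\Kc_n(Y)\to Y$ with $s(K)\in K$ and
\[
s(K)-s(K')\in\ve(K'-K')+P_\ve\dhf(K,K')\,B .
\]
\end{proposition}

\begin{proof}
We will choose $\theta\in(0,1)$ at the end; the constants $P$ do not depend on it.

{\it Construction.} For $k\in\mathbb Z$ put $r_k=2^{-k}$, $S=K-K$ and $T_k=B\cap(\theta r_k)^{-1}S$. Let $U_k$ be a frame of $E(T_k)$, and let the $b_k$ be independent and uniform in the unit ball of $\R^{2n}$. With $c_k(A)=4r_k\,c(A/(4r_k))$, define a Markov chain in $K$ by
\[
\xi_{k+1}=c_k\big(K\cap B(\xi_k+r_kU_kb_k,\,2r_k)\big).
\]
Its transitions do not depend on the choice of frames. If $r_k\ge\diam K$, then $\xi_{k+1}=c_k(K)$ whatever $\xi_k$ is. So we may start at any such index from any point of $K$. Since $\|\xi_{k+1}-\xi_k\|\le3r_k$, the chain has a limit $\xi_\infty\in K$, with $\|\xi_\infty-\xi_k\|\le6r_k$. Put $s(K)=\E\,\xi_\infty$.

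{\it Coupling.} Let $\delta=\dhf(K,K')>0$, and use primes for the chain of $K'$. Let $k_1$ be the last index with $r_{k_1}\ge\delta/\theta^2$. By Lemma \ref{L-BALL}, \eqref{E-HELL} and \eqref{E-FRAME}, we may choose frames with
\[
\|U_k-U_k'\|\le P\big(\delta/(\theta r_k)\big)^{1/6}.
\]
Fix a John norm $|\cdot|$ on $\operatorname{span}S$. Let $a_i$ be the lengths, in this norm, of the semiaxes of the John ellipsoid of $S$. Let $\alpha_k$ be the largest $a_i$ smaller than $\theta r_k$, or $0$ if there is none. For $k\le k_1$ put
\[
\omega_k=\alpha_k/r_k+\big(\delta/(\theta r_k)\big)^{1/6}.
\]
Then $\delta/r_k\le\omega_k\le2$. Summing one geometric series for each $a_i$ and one for $\delta$, we get
\begin{equation}\label{E-SUM}
\sum_{k\le k_1}\omega_k^{1/6}\le Cn\,\theta^{1/36}.
\end{equation}
Start both chains at a common, sufficiently negative index, from points at distance at most $\delta$. We couple them so that, until a {\it failure} occurs,
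\begin{equation}\label{E-INV}
\|\xi_k-\xi_k'\|+\delta\le P\,\omega_{k-1}^{1/6}\,r_k\qquad(k\le k_1+1).
\end{equation}
This holds at the start.

Assume it for some $k\le k_1$. Write $\xi_k'-\xi_k=v+w$ with $v\in S$ and $\|w\|\le\delta$. Split $v=v_1+v_2$ orthogonally, where $v_1$ is the component along the semiaxes with $a_i\ge\theta r_k$. Then $\|v_2\|\le\sqrt n\,\alpha_k$ and $v_1\in|v|\,T_k$. By \eqref{E-HELL} and \eqref{E-INV},
\[
v_1=r_kU_kt\qquad\text{with }|t|\le P\omega_{k-1}^{1/6}.
\]
The uniform measure on the unit ball of $\R^{2n}$ and its translate by $t$ are at total variation distance at most $n|t|$. So we can couple $b_k$ and $b_k'$ so that $b_k=b_k'+t$ except with probability at most $n|t|$. All these choices can be made Borel. The exceptional event is a failure, after which the chains run independently. If there is no failure, then
\[
(\xi_k'+r_kU_k'b_k')-(\xi_k+r_kU_kb_k)=v_2+w+r_k(U_k'-U_k)b_k'
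\]
has norm at most $P\omega_kr_k$. This bound does not involve the constant in \eqref{E-INV}. Lemmas \ref{L-BALL} and \ref{L-HOLDER} therefore give \eqref{E-INV} for $k+1$, with a constant that does not grow from step to step.

{\it Conclusion.} By \eqref{E-SUM}, the probability of a failure is at most $P\theta^{1/36}$. Choose $\theta$ with $1/\theta\le P_\ve$ so that this is at most $\ve$. Without failure, $\|\xi_\infty-\xi_\infty'\|\le Pr_{k_1+1}\le P_\ve\delta$. In every case $\xi_\infty-\xi'_\infty\in(K'-K')+\delta B$. Taking expectations proves the proposition.
\end{proof}

We use this to make the core of Lemma \ref{L-ECORE} small.

\begin{lemma}\label{L-SMALL}
There is $\kappa\le P$ with the following property. For $0<\ve\le\frac12$ and $S\in\Sc_n(Y)$ there are a form $\Sigma_S$ and a nonempty compact convex set $\Ec_\ve(S)$ of forms, all $\kappa$-adapted to $S$, such that

(a) $|\Sigma-\Sigma_S|\le\ve\Sigma_S$ for every $\Sigma\in\Ec_\ve(S)$;

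(b) $S\mapsto\Ec_\ve(S)/h_S$ is $P_\ve$-Lipschitz.
\end{lemma}

\begin{proof}
Suppose the forms in $\Ec(S)$ are $\kappa_0$-adapted. Put $G(S)=\Ec(S)/h_S$, $L=3n^2+3$ and $\ve'=\ve/(L\kappa_0^2)$. Take $s$ from Proposition \ref{P-APPROX} for $\Kc_{n^2}(Z)$ and $\ve'$. Define $\Sigma_S$ by $\Sigma_S/h_S=s(G(S))$. Since $G$ is $P$-Lipschitz, the sets
\[
F_i(S)=s(G(S))+(L-i)\,\ve'\,(G(S)-G(S)),\qquad0\le i\le L,
\]
form a $P_\ve$-chain. Let $\Ec_\ve(S)/h_S$ be the core of $F_0$ given by Theorem \ref{T-CHAIN}. Its members satisfy $|\Sigma-\Sigma_S|\le L\ve'\kappa_0h_S^2\le\ve\Sigma_S$. So we may take $\kappa=2\kappa_0$.
\end{proof}

\section{A Steiner-type point with polynomial constant}

\subsection{Selection with the help of a frame.}

\begin{lemma}\label{L-MATRIX}
To each $S\in\Sc_n(\R^n)$ one can assign an $n\times n$ matrix $M_S$ so that
\[
P^{-1}h_S(t)\le|M_St|\le Ph_S(t),\qquad\|M_S-M_{S'}\|\le P\dhf(S,S').
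\]
\end{lemma}

\begin{proof}
Use Lemma \ref{L-SMALL} in Euclidean $\R^n$ with $\ve=1/(4n)$, and regard forms as matrices. Let $M_S$ be the Steiner point, in the Hilbert--Schmidt norm, of the convex hull of $\{\Sigma^{1/2}:\Sigma\in\Ec_\ve(S)\}$. The Lipschitz bound follows from \eqref{E-CONV} and Lemma \ref{L-SQRT}(a). By Lemma \ref{L-SQRT}(b) and convexity,
$|(M_S-\Sigma_S^{1/2})t|\le\frac12|\Sigma_S^{1/2}t|$, which gives the first assertion.
\end{proof}

Let $B_2$ be the Euclidean unit ball. In the next lemma, the dependence on $U$ is weak when $K$ is small.

\begin{lemma}\label{L-DAMP}
For each linear $U:\R^n\to Y$ and each $K\in\Kc_n(Y)$ with $K-K\subset U\R^n$, there is a point $\sigma(U,K)\in K$ such that

(a) $\sigma(UR,K)=\sigma(U,K)$ for every orthogonal $R$;

(b) if $\eta>0$, $K-K\subset\eta\,UB_2$ and $K'-K'\subset\eta\,U'B_2$, then
\[
\|\sigma(U,K)-\sigma(U',K')\|\le P\,[\dhf(K,K')+\eta\|U-U'\|].
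\]
\end{lemma}

\begin{proof}
The set $S=U^*B_{Y^*}\subset\R^n$ has $h_S(t)=\|Ut\|$. Put $M=M_S$. Then $J:Ut\mapsto Mt$ is a well-defined injective linear map. Set
\[
\sigma_0(U,K)=z+J^{-1}\St(J(K-z))\in K ,
\]
which does not depend on $z\in K$.

Let $\beta=\|U-U'\|$, so that $\|M-M'\|\le P\beta$. For $|t|,|t'|\le\eta$, Lemma \ref{L-MATRIX} gives
\[
|Mt-M't'|\le P(\|Ut-U't'\|+\eta\beta),\qquad
\|Ut-U't'\|\le P(|Mt-M't'|+\eta\beta).
\]
Choose $z\in K$ and $z'\in K'$ within $\delta=\dhf(K,K')$ of each other. By the first inequality, $J(K-z)$ and $J'(K'-z')$ are within Hausdorff distance $P(\delta+\eta\beta)$. A bound of the same form holds for their Steiner points. The second inequality then gives (b) for $\sigma_0$. In particular $\sigma_0(UR,K)$ is continuous in $R$. Let $\sigma(U,K)$ be its average over the orthogonal group.
\end{proof}

\subsection{Improving a choice of ellipsoids.}

\begin{lemma}\label{L-LOOP}
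Let $\Mc\subset\Sc_n(Y)$ be finite, and let $\kappa$ be as in Lemma \ref{L-SMALL}. There are ellipsoids $E_S$, $\kappa$-adapted to $S$, such that $S\mapsto E_S$ is $P$-Lipschitz on $\Mc$.
\end{lemma}

\begin{proof}
Begin with any $\kappa$-adapted choice. Since $\Mc$ is finite, it is $\Lambda$-Lipschitz for some finite $\Lambda$. We construct a better choice.

Let $U$ be a frame of $E_S$. On the Euclidean space of symmetric $2n\times2n$ matrices, define a linear map $\mathbf U_S$ into $Z$ by
\[
(\mathbf U_SH)(\phi)=\frac{\langle HU^*\phi,U^*\phi\rangle}{h_S(\phi)} .
\]
Changing the frame composes $\mathbf U_S$ with an orthogonal map of its domain. For $\|H\|\le1$, the function $(a,h)\mapsto\langle Ha,a\rangle/h$ is $P$-Lipschitz on the convex cone $|a|\le\sqrt\kappa\,h$. So by \eqref{E-FRAME}, for each pair $S,S'$ the frames can be chosen with
\begin{equation}\label{E-BU}
\|\mathbf U_S-\mathbf U_{S'}\|\le P(\Lambda+1)\dhf(S,S').
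\end{equation}

Let $G(S)=\Ec_\ve(S)/h_S$. The difference of two forms in $\Ec_\ve(S)$ is bounded in absolute value by $2\ve\Sigma_S(\phi)\le2\ve\kappa^2|U^*\phi|^2$. It therefore equals $\langle HU^*\phi,U^*\phi\rangle$ for some $H$ of norm at most $P\ve$. That is,
\begin{equation}\label{E-GS}
G(S)-G(S)\subset P\ve\,\mathbf U_SB_2 .
\end{equation}

Apply Lemma \ref{L-DAMP} in $Z$, in dimension $n(2n+1)$. Define a new ellipsoid by requiring that its form $\Sigma\in\Ec_\ve(S)$ satisfy
\[
\Sigma/h_S=\sigma(\mathbf U_S,G(S)).
\]
It is $\kappa$-adapted, and by Lemma \ref{L-DAMP}(a) it does not depend on the frame. By Lemma \ref{L-DAMP}(b), Lemma \ref{L-SMALL}(b), \eqref{E-BU}, \eqref{E-GS} and \eqref{E-CONV}, the new choice has Lipschitz constant at most
\[
P_\ve+P_1\ve\Lambda ,
\]
where $1\le P_1\le Cn^C$ does not depend on $\ve$. Take $\ve=1/(2P_1)$. The new constant is then at most $P_2+\Lambda/2$, where $P_2\le Cn^C$ depends on neither $\Mc$ nor $\Lambda$. After finitely many repetitions it is at most $3P_2$.
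\end{proof}

\subsection{The final step of the proof of the main theorem.}

\begin{proof}[Proof of Theorem \ref{T-SEL}]
Let $n=m$. Given finitely many sets $K\in\Kc_n(Y)$, apply Lemma \ref{L-LOOP} to the sets $K-K$, and let $U_K$ be a frame of $E_{K-K}$. The map $K\mapsto K-K$ is $2$-Lipschitz. So Lemma \ref{L-DAMP} with $\eta=\sqrt\kappa$, together with \eqref{E-FRAME}, shows that $K\mapsto\sigma(U_K,K)$ is a $P$-Lipschitz selector on this finite family. The constant does not depend on the family. By Tychonoff's theorem, applied to the product of all $K\in\Kc_n(Y)$, there is a $P$-Lipschitz selector on all of $\Kc_n(Y)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T-RM} and \ref{T-MAIN}]
Let $G$ be the $Cm^5\lambda$-core from Theorem \ref{T-CORE}. Then $\sigma\circ G$ is a $Cm^C\lambda$-Lipschitz selection of $F$.

If $Y$ is a Hilbert space, any two members of $\Kc_m(Y)$ lie in a subspace of dimension at most $2m+2$. So we may replace $\sigma$ by the Steiner point, with constant $\sqrt{2m+2}$. If $\dim Y\le m$, the Steiner point for a John norm is $m$-Lipschitz in the norm of $Y$. This gives the bounds $Cm^{11/2}$ and $Cm^6$. Theorem \ref{T-RM} is the case $Y=\R^m$.
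\end{proof}

\section{Further results and comments}

\textbullet~{\bf Finite spaces and arbitrary convex sets.} If $\Mc$ is finite, Theorem \ref{T-MAIN} holds with the same constants for convex sets of dimension at most $m$ that need not be closed or bounded. Fix one $\lambda$-Lipschitz selection on each set of at most $N(m,Y)$ points. Replace $F(x)$ by the convex hull of their finitely many values at $x$, and apply the theorem. This gives a polynomial bound in \cite[Theorem 6.2]{FS} as well.

\medskip\noindent
\textbullet~{\bf Balanced refinements.} Following \cite{S22}, put $F^{[0]}=F$ and
\[
F^{[i+1]}(x)=\bigcap_{y:\ \rho(x,y)<\infty}\big[F^{[i]}(y)+\lambda\rho(x,y)B\big].
\]
A $\lambda$-Lipschitz selection of $F$ is a selection of every $F^{[i]}$. Conversely, if all the sets $F^{[3m+3]}(x)$ are nonempty, Theorems \ref{T-CHAIN} and \ref{T-SEL} give a $Cm^C\lambda$-Lipschitz selection. Thus $3m+3$ refinements determine the optimal Lipschitz constant up to a polynomial factor, which is $Cm^{7/2}$ in Hilbert space. This does not settle the conjecture of \cite{S22} that $\ell$ refinements with suitable constants already produce a core.

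\medskip\noindent
\textbullet~{\bf The exponents.} The constant in Theorem \ref{T-SEL} must grow at least like $\sqrt m$, already in Euclidean space, where the Steiner point is optimal; see \cite[Chapter 3]{BL}. So polynomial growth is the correct behavior in that theorem. The exponent produced by Sections 5 and 6 is large, and we do not claim that the exponents $5$, $11/2$ and $6$ are optimal. We do not know whether the best $\gamma$ in Theorem \ref{T-MAIN} tends to infinity with $m$.

\end{document}
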